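# Tutte polynomials in extended superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rhoades, Tewari and Wilson showed that the external zonotopal algebra with one set of fermionic variables has a Tutte evaluation as its Hilbert series. We prove a Tutte formula for two sets of fermionic variables and construct a basis of the inverse system. The formula contains both their theorem and the Crowley–Larson theorem on the central case. It is best possible: with three fermionic sets, or two bosonic sets, the Hilbert series is not determined by the matroid. We also compute the Hilbert series for the $k$-th power ideal with $b$ fermionic sets whenever $k\ge b$. For $b=1$ this settles the case $k>1$ left open by Rhoades, Tewari and Wilson.

## 1. Introduction

Let $V$ be a complex vector space of dimension $n$. An *arrangement* is a list $\mathcal A=(\alpha_e)_{e\in E}$ of $m$ linear forms on $V$. Repeated and zero forms are allowed. Let $r$ be the rank of its matroid and $T_{\mathcal A}$ its Tutte polynomial. For $v\in V$ put
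$$\rho(v)=\rho_{\mathcal A}(v)=\#\{e\in E:\alpha_e(v)\ne0\}.$$

For $a\ge1$ and $b\ge0$, let $R=\operatorname{Sym}(V\otimes\mathbb C^{a|b})$ be the free supercommutative algebra on $a$ commuting (bosonic) and $b$ anticommuting (fermionic) copies of $V$. For $k\in\mathbb Z$, let $I_k\subseteq R$ be the ideal generated by all monomials of degree at least $\rho(v)+k$ in the $a+b$ copies of $v$, as $v$ ranges over $V\setminus\{0\}$. Put
$$Z_k^{a|b}(\mathcal A)=R/I_k .$$
Let $H_k^{a|b}(\mathcal A)$ be its multigraded Hilbert series, in bosonic variables $q_1,\dots,q_a$ and fermionic variables $t_1,\dots,t_b$. We drop the subscript when there is only one variable of a kind.

For $a=1$, the ideal $I_k$ is the closure of the power ideal $(v^{\rho(v)+k}:v\neq0)$ under the $b$ total derivatives. In particular $Z_k^{1|1}$ is the algebra $\Omega_n/I_{\mathcal A,k}$ of [RTW]. Our index $k$ follows [RTW] and is one larger than the index in [AP, AP2, CL].

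### Previous results

Write
$$\mathcal T(u)=\mathcal T_{\mathcal A}(u)=(1+u)^rq^{m-r}\,T_{\mathcal A}\!\left(\frac{1+q+u}{1+u},\frac1q\right).$$

* **No fermions.** For $k\geq-1$, the series $H_k^{1|0}$ is determined by $T_{\mathcal A}$ and $n$, by Ardila–Postnikov [AP] and Holtz–Ron [HR]. The cases $k=1,0,-1$ are the external, central and internal zonotopal algebras. For $k\le-5$ the series is not determined by the matroid [AP2]. That paper leaves $k=-2,-3,-4$ open.
* **One fermionic set, $k=1$.** The main theorem of Rhoades–Tewari–Wilson [RTW] is $H_1^{1|1}=\mathcal T(t)$. They also give a basis of the inverse system.
* **One fermionic set, $k=0$.** Crowley and Larson [CL] proved the conjecture of [RTW] that, when $r=n$,
$$H_0^{1|1}=(1+t)^rq^{m-r}\,T_{\mathcal A}\!\left(\frac1{1+t},\frac1q\right).\tag{1}$$
Their proof uses vanishing theorems on augmented wonderful varieties.
* **One fermionic set, $k>1$.** Relating $H_k^{1|1}$ to the combinatorics of $\mathcal A$ is left open in [RTW, §6.2]. In this range, [CL] obtains a deletion–contraction recursion for a different quotient of superspace, which in general is not $Z_k^{1|1}$.

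I know of no earlier results for $b\ge2$ or $a\geq 2$.

### New results

**Theorem 1.** For every arrangement,
$$H_1^{1|2}(\mathcal A)=(1+t_1)^r(1+t_2)^r\,q^{m-r}\;T_{\mathcal A}\!\left(\frac{1+q+t_1+t_2}{(1+t_1)(1+t_2)},\ \frac1q\right).$$
In particular, $\dim Z_1^{1|2}(\mathcal A)$ is $4^r$ times the number of bases of the matroid.

Setting $t_2=0$ gives the main theorem of [RTW]. When $r=n$, the coefficient of $t_2^r$ gives (1), and the coefficient of $t_1^rt_2^r$ gives the Holtz–Ron formula for the internal algebra. Our proof is elementary and uses none of these results. It also produces a basis of the inverse system (Theorem 7).

**Theorem 2.** Let $n\ge1$ and $k\ge b\ge1$. Then
$$
\begin{aligned}
H_k^{1|b}(\mathcal A)={}&\sum_{i=1}^b\Big(\frac{-q}{t_i}\Big)^{k-b}\,\mathcal T(t_i)\prod_{j\ne i}\frac{(q+t_j)(1+t_j)^n}{t_j-t_i}\\
&-(-q)^{k-b}\,[u^{k-b-1}]\ \frac{\mathcal T(u)}{(q+u)(1+u)^n}\prod_{j=1}^b\frac{(q+t_j)(1+t_j)^n}{t_j-u}.
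\end{aligned}
$$
Here $[u^l]$ denotes a Taylor coefficient at $u=0$, so the second line vanishes when $k=b$. In particular, for one fermionic set,
$$\sum_{k\ge1}H_k^{1|1}(\mathcal A)\,z^{k-1}=\frac1{t+qz}\left(t\,\mathcal T(t)+\frac{z(q+t)(1+t)^n\,\mathcal T(-qz)}{(1-z)(1-qz)^n}\right).\tag{2}$$

For example, for the two coordinate lines in $\mathbb C^2$, formula (2) gives
$$tH_2^{1|1}=(q+t)(1+t)^2(1+q)^2-q(1+q+t)^2 .$$
This is the unexplained series computed in [RTW, §6.2], with $H_2^{1|1}=8+11t+4t^2$ at $q=1$.

**Theorem 3.** Suppose that $a\ge2$, or that $a=1$ and $k\le b-2$. Then there are two arrangements with the same matroid, both with $r=n$, whose series $H_k^{a|b}$ differ.

For $(a|b)=(1|0)$, this settles the cases $k=-2,-3,-4$ left open in [AP2].

**Corollary 4.** Exclude the case $a=1$, $k=b-1\ge2$. Then $H_k^{a|b}$ is determined by the matroid and $n$ if and only if $a=1$ and $k\ge b-1$. In particular, the external series $H_1^{a|b}$ is a matroid invariant exactly when $(a|b)$ is $(1|0)$, $(1|1)$ or $(1|2)$.

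The excluded case is not resolved here.

## 2. Inverse systems

Let $D=D(V)$ be the free supercommutative algebra on $a$ commuting and $b$ anticommuting copies of $V^*$. The algebra $R$ acts on $D$ by differentiation, and this pairs the graded pieces of $R$ and $D$ perfectly.

Given $v\neq0$, call a basis $\xi_1,\dots,\xi_n$ of $V^*$ *adapted to $v$* if $\xi_1(v)=1$ and $\xi_i(v)=0$ for $i>1$. For $f\in D$, let $\deg_vf$ be the total degree of $f$ in the $a+b$ copies of $\xi_1$, with $\deg_v0=-\infty$.

The copies of $v$ act as the partial derivatives in these variables. So $\deg_vf<N$ if and only if every monomial of degree at least $N$ in the copies of $v$ kills $f$. Hence $\deg_v$ does not depend on the adapted basis, and the inverse system of $I_k$ is
$$P_k^{a|b}(\mathcal A)=\{f\in D:\ \deg_vf<\rho(v)+k\ \text{ for all }v\ne0\}.\tag{3}$$
This is a multigraded subspace with Hilbert series $H_k^{a|b}(\mathcal A)$.

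Let $\omega$ be the product of all $n$ variables of the last fermionic set. If $f$ does not involve that set, then $\deg_v(f\omega)=\deg_vf+1$ for every $v\ne 0$. Therefore
$$H_k^{a|b}\big|_{t_b=0}=H_k^{a|b-1},\qquad [t_b^{\,n}]\,H_k^{a|b}=H_{k-1}^{a|b-1}.\tag{4}$$

If $\alpha_h\ne0$, the deletion $\mathcal A\setminus h$ is the list $(\alpha_e)_{e\ne h}$ on $V$. The contraction $\mathcal A/h$ is the restriction of this list to $\ker\alpha_h$.

## 3. Two fermionic sets

In this section $(a|b)=(1|2)$ and $P(\mathcal A)=P_1^{1|2}(\mathcal A)$. Thus $f\in P(\mathcal A)$ means that $\deg_vf\le\rho(v)$ for all $v\neq 0$. Write $x_e,\theta_e,\eta_e\in D$ for the three copies of $\alpha_e$, where $x_e$ is the bosonic one.

With one fermionic set, the inverse system is spanned by products that use at most one copy of each $\alpha_e$ [RTW]. This fails with two sets. The missing elements come from the space of linear relations
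$$\operatorname{Rel}(\mathcal A)=\Big\{c\in\mathbb C^E:\sum_ec_e\alpha_e=0\Big\}.$$
For $c\in\operatorname{Rel}(\mathcal A)$ put
$$y_e(c)=x_e+c_e\,\theta_e\eta_e .$$

**Lemma 5.** Let $c\in\operatorname{Rel}(\mathcal A)$, and choose $g_e\in\{1,\theta_e,\eta_e,y_e(c)\}$ for each $e\in E$. Then $\prod_eg_e\in P(\mathcal A)$.

*Proof.* Fix $v\ne0$ and an adapted basis. Put $v_e=\alpha_e(v)$ and $C=\{e:v_e\ne0\}$. Factors with $e\notin C$ have $v$-degree at most $0$. So it suffices to show that $\deg_v\prod_{e\in C}g_e\le|C|$.

Let $x,\theta,\eta$ be the copies of $\xi_1$, and write
$$x_e=v_ex+x_e',\qquad\theta_e=v_e\theta+\theta'_e,\qquad\eta_e=v_e\eta+\eta'_e,$$
where the primed elements do not involve $x,\theta,\eta$. Let $S$ be the set of $e\in C$ for which $y_e(c)$ was chosen. For $e\in S$ we have $g_e=\tilde g_e+c_ev_e^2\theta\eta$, where
$$\tilde g_e=v_ex+x'_e+c_e(v_e\theta\eta'_e+v_e\theta'_e\eta+\theta'_e\eta'_e).$$
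For $e\in C\setminus S$ put $\tilde g_e=g_e$. Every $\tilde g_e$ has $v$-degree at most $1$. Since $\theta\eta$ is central and has square zero,
$$\prod_{e\in C}g_e=\prod_{e\in C}\tilde g_e+\theta\eta\sum_{e\in S}c_ev_e^2\prod_{e'\in C\setminus e}\tilde g_{e'} .$$

The first term has $v$-degree at most $|C|$. In the second term, the factor $\theta\eta$ lets us set $\theta=\eta=0$ in each $\tilde g_{e'}$. After this, only the factors with $e'\in S$ have positive $v$-degree. So the second term has $v$-degree at most $|S|+1$, which suffices unless $S=C\neq\varnothing$. In that case its part of $v$-degree $|C|+1$ is
$$\theta\eta\,x^{|C|-1}\Big(\prod_{e\in C}v_e\Big)\sum_{e\in C}c_ev_e .$$
This is zero, because $\sum_ec_e\alpha_e(v)=0$. ∎

For example, take three forms on $\mathbb C^2$ with the single relation $\alpha_1+\alpha_2+\alpha_3=0$. The part of $y_1y_2y_3$ that is linear in $c$ gives
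$$x_1x_2\theta_3\eta_3+x_1x_3\theta_2\eta_2+x_2x_3\theta_1\eta_1\in P(\mathcal A),$$
although its total degree exceeds $m=3$.

The next lemma follows the deletion–contraction pattern of [AP, RTW]. Suppose $\alpha_h\ne0$, put $V'=\ker\alpha_h$, and choose a line complementary to $V'$. This identifies $D(V')$ with a subalgebra of $D(V)$ and gives
$$D(V)/(x_h)=D(V')\oplus\theta_hD(V')\oplus\eta_hD(V')\oplus\theta_h\eta_hD(V').$$

**Lemma 6.** Reduction modulo $x_h$ gives an exact sequence
$$0\to P(\mathcal A\setminus h)\xrightarrow{\ x_h\ }P(\mathcal A)\xrightarrow{\ \psi\ }\bigoplus_{\zeta\in\{1,\theta_h,\eta_h,\theta_h\eta_h\}}\zeta\,P(\mathcal A/h).$$

*Proof.* Let $f\in P(\mathcal A)$ and $0\neq v\in V'$. An adapted basis of $V'^*$ together with $\alpha_h$ is an adapted basis of $V^*$. So each of the four coefficients of $f$ modulo $x_h$ has $v$-degree at most $\deg_vf\le\rho_{\mathcal A}(v)=\rho_{\mathcal A/h}(v)$. Thus $\psi$ is well defined.

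For any $v\ne0$, let $\epsilon=1$ if $\alpha_h(v)\neq0$, and $\epsilon=0$ otherwise. The part of $x_h$ of top $v$-degree is a nonzero bosonic linear form, hence a nonzerodivisor. So $\deg_v(x_hg)=\deg_vg+\epsilon$. Also $\rho_{\mathcal A}(v)=\rho_{\mathcal A\setminus h}(v)+\epsilon$. Hence $x_hg\in P(\mathcal A)$ if and only if $g\in P(\mathcal A\setminus h)$, which proves exactness. ∎

Now order $E$, and let $B$ be a basis of the matroid. Let $EP(B)$ be the set of $e\notin B$ that are not the least element of their fundamental circuit. Let $IP(B)$ be the set of $e\in B$ that are not the least element of their fundamental cocircuit. These are the externally and internally passive elements.

A *marking* of $B$ is a map $\sigma:B\to\{1,\theta,\eta,y\}$. Given $c\in\operatorname{Rel}(\mathcal A)$, let $g_e$ be $1$, $\theta_e$, $\eta_e$ or $y_e(c)$ according to $\sigma(e)$, and consider
$$\prod_{e\in EP(B)}y_e(c)\ \prod_{e\in B}g_e .\tag{5}$$
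Let $j=\#\{e\in IP(B):\sigma(e)=y\}$. Define $f_{B,\sigma}(c)$ by expanding the factors $y_e(c)$ in (5) and keeping the terms that use a summand $c_e\theta_e\eta_e$ exactly $j$ times. This is a trihomogeneous component of (5), so it lies in $P(\mathcal A)$ by Lemma 5.

**Theorem 7.** Choose one relation $c^B\in\operatorname{Rel}(\mathcal A)$ for each basis $B$. For all tuples $(c^B)_B$ in a nonempty Zariski open set, the elements $f_{B,\sigma}(c^B)$ form a basis of $P(\mathcal A)$.

*Proof of Theorems 1 and 7.* We induct on $m$. Linear independence is an open condition, so for Theorem 7 it is enough to find one tuple that gives a basis.

*Base case.* Suppose every element is a loop or a coloop. Extend the $r$ nonzero forms to a basis of $V^*$, and apply (3) to the vectors of the dual basis. This shows that $P(\mathcal A)$ lies in the span of the $4^r$ monomials obtained by choosing one of $1,\theta_e,\eta_e,x_e$ for each coloop $e$. These monomials are exactly the $f_{B,\sigma}$ for the unique basis $B$. So they form a basis, and the Hilbert series is $(1+q+t_1+t_2)^r$. This agrees with Theorem 1, since $T_{\mathcal A}(X,Y)=X^rY^{m-r}$.

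*Inductive step.* Otherwise, let $h$ be the largest element that is neither a loop nor a coloop. A circuit or cocircuit containing $h$ has at least two elements and contains no loop or coloop. So $h$ is its largest element and is not its least. Passing to the deletion (if $h\notin B$) or the contraction (if $h\in B$) only removes $h$ from the fundamental circuits and cocircuits of the other elements. Hence:

* if $h\notin B$, then $EP_{\mathcal A}(B)=EP_{\mathcal A\setminus h}(B)\cup\{h\}$ and $IP_{\mathcal A}(B)=IP_{\mathcal A\setminus h}(B)$;
* if $h\in B$, then $EP_{\mathcal A}(B)=EP_{\mathcal A/h}(B\setminus h)$ and $IP_{\mathcal A}(B)=IP_{\mathcal A/h}(B\setminus h)\cup\{h\}$.

For the bases avoiding $h$, take a tuple that works for $\mathcal A\setminus h$ and extend each relation by $c_h=0$. The resulting elements $f_{B,\sigma}$ are $x_h$ times a basis of $P(\mathcal A\setminus h)$. By Lemma 6 they form a basis of $\ker\psi$.

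For the bases containing $h$, note that forgetting $c_h$ is an isomorphism
$$\operatorname{Rel}(\mathcal A)\to\operatorname{Rel}(\mathcal A/h),$$
because a form vanishing on $V'$ is a unique multiple of $\alpha_h$. Since $h$ is not a coloop, $c\mapsto c_h$ is a nonzero linear functional on this space. Nonempty Zariski open subsets of a vector space intersect. We can therefore choose the $c^B$ so that their images work for $\mathcal A/h$ and so that $c^B_h\ne0$ for every $B\ni h$.

Let $g$ run over the resulting basis of $P(\mathcal A/h)$. Each $g$ comes from a marking of some $B\setminus h$, and this marking has four extensions $\sigma$ to $B$. Since $h\in IP(B)$, marking $h$ by $y$ raises $j$ by one. Up to sign, the images under $\psi$ are as follows.

| $\sigma(h)$ | $\psi(f_{B,\sigma}(c^B))$ |
|---|---|
| $1$ | $g+{}$ terms divisible by $\theta_h$ or $\eta_h$ |
| $\theta$ | $\theta_hg+{}$ a multiple of $\theta_h\eta_h$ |
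| $\eta$ | $\eta_hg+{}$ a multiple of $\theta_h\eta_h$ |
| $y$ | $c_h^B\,\theta_h\eta_h\,g$ |

By triangularity, these images form a basis of the target of $\psi$. This proves Theorem 7 and shows that $\psi$ is surjective. Therefore
$$H_1^{1|2}(\mathcal A)=q\,H_1^{1|2}(\mathcal A\setminus h)+(1+t_1)(1+t_2)\,H_1^{1|2}(\mathcal A/h).$$
The right side of Theorem 1 satisfies the same recursion, because $T_{\mathcal A}=T_{\mathcal A\setminus h}+T_{\mathcal A/h}$. This proves the formula. At $q=t_1=t_2=1$ it equals $4^r\,T_{\mathcal A}(1,1)$. ∎

The elements $f_{B,\sigma}$ of $\eta$-degree zero do not depend on $c$, and they are exactly the basis of [RTW]. The specializations stated after Theorem 1 follow from (4).

## 4. The range $k\ge b$

Assume $n\ge1$. We split the inverse system into Schur functors, identify each piece with the sections of a sheaf on projective space, and compute Euler characteristics.

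### 4.1 Schur functors

Write $\mathbb S_\lambda$ for the Schur functor and $\mu'$ for the conjugate of a partition $\mu$. The super Cauchy identity, a consequence of Schur–Weyl duality, gives a $GL(V)$-equivariant decomposition
$$D=\bigoplus_\lambda \mathbb S_\lambda V^*\otimes \mathbb S_\lambda\mathbb C^{a|b}.$$
The multigrading is carried by the second factor, whose Hilbert series is the hook Schur polynomial $hs_\lambda$.

We use the following facts from [BR]. Let $a=1$ and $\lambda=(d,\mu)$, where $d$ is the first part. Then $hs_\lambda=0$ if $\mu_1>b$, and
$$hs_\lambda=q^{d-b}\,s_{\mu'}(t_1,\dots,t_b)\prod_{i=1}^b(q+t_i)\qquad\text{if }d\ge b\ge\mu_1.\tag{6}$$

Given a basis adapted to $v$, let $\mathbb C^\times$ act on $V^*$ with weight $1$ on $\xi_1$ and weight $0$ on the other $\xi_i$. Then $\deg_vf$ is the largest weight occurring in $f$. This description also defines $\deg_v$ on $\mathbb S_\lambda V^*$. Since $\mathbb C^\times$ acts only on the first tensor factor, (3) gives, for all $a,b,k$,
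$$H_k^{a|b}=\sum_\lambda\dim P_{k,\lambda}\cdot hs_\lambda,\qquad P_{k,\lambda}=\{f\in \mathbb S_\lambda V^*:\deg_vf<\rho(v)+k\text{ for all }v\ne0\}.\tag{7}$$

Let $X=\mathbb P(V)$ be the space of lines in $V$, and let
$$\mathcal N=\Omega_X^1(1)=\ker\big(V^*\otimes\mathcal O\to\mathcal O(1)\big).$$
For a partition $\lambda=(d,\mu)$, the Borel–Weil theorem [W, Ch. 4] gives an equivariant isomorphism
$$\mathbb S_\lambda V^*\cong H^0\big(X,(\mathbb S_\mu\mathcal N)(d)\big).$$

**Lemma 8.** Under this isomorphism, $P_{k,\lambda}$ is the space of sections that vanish at each point $[v]$ to order at least $d-k+1-\rho(v)$.

*Proof.* Use a basis adapted to $v$ and the chart $\xi_1\ne0$. The coordinates $z_i=\xi_i/\xi_1$ for $i>1$ are centered at $[v]$ and have weight $-1$. The frame $\xi_1\,dz_i$ of $\mathcal N$ has weight $0$, and the frame $\xi_1^d$ of $\mathcal O(d)$ has weight $d$. So a section of weight $w$ has coefficients that are homogeneous of degree $d-w$ in the $z_i$. Hence $\operatorname{ord}_{[v]}f=d-\deg_vf$. ∎

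For $\mu=\varnothing$ this is the classical correspondence between power ideals and fat points [EI, AP].

### 4.2 The ideals of vanishing conditions

Let $S=\operatorname{Sym}V^*$. For $p\ge0$ put
$$J_p=J_p(\mathcal A)=\{g\in S:\operatorname{ord}_vg\ge p-\rho(v)\text{ for all }v\in V,\text{ including }v=0\}.$$
Equivalently, $J_p=\bigcap_L\mathfrak p_L^{\,p-\rho(L)}$. Here $L$ runs over $0$, $V$ and the intersections of the hyperplanes, $\mathfrak p_L$ is the ideal of $L$, and $\rho(L)$ is the generic value of $\rho$ on $L$. Nonpositive powers mean $S$.

Let $\mathcal F_p=\widetilde{J_p}(p)$ be the associated ideal sheaf on $X$, twisted by $\mathcal O(p)$. Vanishing to order $N$ along a linear subspace is locally the same as lying in the $N$-th power of its ideal. So Lemma 8 says that
$$P_{k,(d,\mu)}=H^0\big(X,\mathcal F_p\otimes(\mathbb S_\mu\mathcal N)(k-1)\big)\qquad\text{for }p=d-k+1\ge1,\tag{8}$$
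and that $P_{k,\lambda}=\mathbb S_\lambda V^*$ when $d<k$.

The ideals $J_p$ are well studied; see [AP, BTX]. We include a proof of the facts we need.

**Lemma 9.** For $p\ge1$, the graded module $J_p(p)$ has a finite filtration whose quotients are coordinate rings of nonzero linear subspaces of $V$, generated in degree $0$. Moreover, the series $G_{\mathcal A}(q,w)=\sum_{p,l\ge0}\dim(J_p)_{p+l}\,q^pw^l$ satisfies
$$G_{\mathcal A}(q,-u)=\frac{u+q\,\mathcal T(u)}{(q+u)(1+u)^n}.\tag{9}$$

*Proof.* Every product $\prod_{e\in Y}\alpha_e$ with $|Y|=p$ lies in $J_p$, since at least $p-\rho(v)$ of its factors vanish at $v$. We prove the lemma, together with the claim that these products generate $J_p$, by induction on $m$. We allow $V=0$ in the induction.

We always have $J_0=S$. If all forms are zero, then $J_p=0$ for $p\ge1$ and $\mathcal T=1$, so all claims hold.

Otherwise choose $\alpha_h\ne0$ and let $p\ge1$. Restriction to $\ker\alpha_h$ does not lower orders of vanishing. Also $\alpha_hg\in J_p(\mathcal A)$ if and only if $g\in J_{p-1}(\mathcal A\setminus h)$, because orders add in products. So the sequence
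$$0\to J_{p-1}(\mathcal A\setminus h)(-1)\xrightarrow{\ \alpha_h\ }J_p(\mathcal A)\to J_p(\mathcal A/h)\to0$$
is left exact. It is right exact because, by induction, $J_p(\mathcal A/h)$ is generated by products, and these lift. The claims about generators and filtrations follow.

Put $\gamma_{\mathcal A}=(1+u)^nG_{\mathcal A}(q,-u)$. Summing the exact sequences over $p\geq1$ gives
$$\gamma_{\mathcal A}-1=q\,\gamma_{\mathcal A\setminus h}+(1+u)(\gamma_{\mathcal A/h}-1).$$
The Tutte recursion gives $\mathcal T_{\mathcal A}=q\,\mathcal T_{\mathcal A\setminus h}+(1+u)\mathcal T_{\mathcal A/h}$, and this holds also when $h$ is a coloop. It follows that $(u+q\mathcal T_{\mathcal A})/(q+u)$ satisfies the same recursion as $\gamma_{\mathcal A}$. This proves (9). ∎

In particular,
$$\chi(\mathcal F_p(l))=\dim(J_p)_{p+l}\qquad(l\ge0),\tag{10}$$
since the corresponding equality holds for each quotient in the filtration.

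### 4.3 Vanishing

Consider the $\mathbb Z^b$-graded vector bundle
$$\mathcal W=\big(\textstyle\bigwedge^\bullet\mathcal N\big)^{\otimes b}=\displaystyle\bigoplus_\mu \mathbb S_\mu\mathcal N\otimes \mathbb S_{\mu'}\mathbb C^b.\tag{11}$$
The second equality is the dual Cauchy identity. We record the grading by $t_1,\dots,t_b$.

**Lemma 10.** If $k\ge b$ and $p\ge1$, then $\mathcal F_p\otimes\mathcal W(k-1)$ and $\mathcal W(p+k-1)$ have no higher cohomology.

*Proof.* A coherent sheaf $\mathcal G$ on $X$ is *$0$-regular* if $H^i(\mathcal G(-i))=0$ for all $i>0$. In that case $H^i(\mathcal G(l))=0$ for all $i>0$ and $l\ge-i$. The tensor product of a $0$-regular coherent sheaf and a $0$-regular vector bundle on projective space is $0$-regular. For both facts see [L, §1.8].

The structure sheaf of a linear subspace is $0$-regular, so $\mathcal F_p$ is $0$-regular by Lemma 9. So is $\mathcal O(p)$. By Bott's formula, each $(\bigwedge^j\mathcal N)(1)=\Omega^j_X(j+1)$ is $0$-regular, and hence so is $\mathcal W(b)$. Thus $\mathcal F_p\otimes\mathcal W(b)$ and $\mathcal W(p+b)$ are $0$-regular. Now twist by $k-1-b\ge-1$. ∎

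### 4.4 Proof of Theorem 2

By (7),
$$\operatorname{Hilb}(I_k)=\sum_\lambda(\dim \mathbb S_\lambda V^*-\dim P_{k,\lambda})\,hs_\lambda .$$
Only partitions with first part $d=p+k-1$ for some $p\geq1$ contribute. For these $d\ge k\ge b$, so (6) applies, and every $\mu$ with $\mu_1\leq b$ gives a partition $(d,\mu)$. By (6), (8), (11) and Lemma 10,
$$\operatorname{Hilb}(I_k)=\prod_i(q+t_i)\sum_{p\ge1}q^{p+k-1-b}\Big(\chi\big(\mathcal W(p+k-1)\big)-\chi\big(\mathcal F_p\otimes\mathcal W(k-1)\big)\Big),\tag{12}$$
where the Euler characteristics are graded by the $t_i$.

The defining sequence of $\mathcal N$ gives, in $K(X)[[t_1,\dots,t_b]]$,
$$[\mathcal W]=\prod_i\frac{(1+t_i)^n}{1+t_i[\mathcal O(1)]}=\prod_i(1+t_i)^n\sum_{l\ge0}(-1)^lh_l(t)\,[\mathcal O(l)],\tag{13}$$
where $h_l$ is the complete homogeneous symmetric polynomial.

Next,
$$\sum_{p,l\ge0}\dim S_{p+l}\,q^pw^l=\frac{q(1-q)^{-n}-w(1-w)^{-n}}{q-w}.$$
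Setting $w=-u$ and subtracting (9) gives
$$\sum_{p\ge1,\ l\ge0}\dim(S/J_p)_{p+l}\,q^p(-u)^l=q\,\Delta(u),\qquad \Delta(u)=\frac{(1-q)^{-n}-\mathcal T(u)(1+u)^{-n}}{q+u}.\tag{14}$$

Put $\Pi=\prod_i(q+t_i)(1+t_i)^n$. Substituting (13), (10) and (14) into (12), we get
$$\operatorname{Hilb}(I_k)=(-1)^{k-1}q^{k-b}\,\Pi\sum_{l\ge0}h_l(t)\,[u^{k-1+l}]\Delta(u).$$

All these series have coefficients of polynomial growth, so they converge absolutely when the variables have modulus less than $1$. Take distinct $t_i$ with $0<|t_i|<\varepsilon<|q|<1$. On the circle $|u|=\varepsilon$ we have $\sum_lh_l(t)u^{-l}=u^b/\prod_i(u-t_i)$. Cauchy's formula therefore gives
$$\operatorname{Hilb}(I_k)=-\frac1{2\pi \mathrm i}\oint_{|u|=\varepsilon}\kappa(u)\left(\frac1{(1-q)^n}-\frac{\mathcal T(u)}{(1+u)^n}\right)du,\qquad \kappa(u)=\frac{(-q/u)^{k-b}\,\Pi}{(q+u)\prod_i(t_i-u)}.$$

We have $\kappa(u)=O(|u|^{-2})$ at infinity. The only pole of $\kappa$ outside the circle is $u=-q$, with residue $\prod_i(1+t_i)^n$. So the first term in the parentheses contributes $\prod_i(1+t_i)^n/(1-q)^n$, which is $\operatorname{Hilb}(R)$. Hence
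$$H_k^{1|b}=\operatorname{Hilb}(R)-\operatorname{Hilb}(I_k)=-\frac1{2\pi\mathrm i}\oint_{|u|=\varepsilon}\kappa(u)\,\frac{\mathcal T(u)}{(1+u)^n}\,du .$$
The residues at $u=t_1,\dots,t_b$ give the first line of the formula in Theorem 2, and the residue at $u=0$ gives the second. For $b=1$, multiplying by $z^{k-1}$ and summing over $k\ge1$ gives (2). ∎

## 5. Sharpness

**Lemma 11.** For each $w\ge3$ there are two arrangements with $m=w^2$ and $r=n=w^2-w$ that have the following properties. They have the same matroid, and $\min_{v\ne0}\rho(v)=w$ for both. The vectors with $\rho(v)=w$ span a space of dimension $2w-1$ for one arrangement and $2w$ for the other.

*Proof.* Let $E=\{1,\dots,w\}^2$ be the edge set of $K_{w,w}$. Call its $2w$ rows and columns *stars*.

A cut with $i$ left vertices and $j$ right vertices on one side has $i(w-j)+j(w-i)$ edges. If $1\le i,j\le w-1$, this is at least $2w-2>w$. Otherwise the cut is a disjoint union of stars. So the stars are the only nonempty cuts with at most $w$ edges.

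For $\gamma\in(\mathbb C^\times)^E$ let
$$W_\gamma=\{(s_i-\gamma_{ij}s'_j)_{(i,j)\in E}:\ s,s'\in\mathbb C^w\}\subseteq\mathbb C^E .$$
This space is spanned by $2w$ vectors whose supports are the stars. We use two choices of $\gamma$: all entries equal to $1$, or algebraically independent entries.

Let $Y\subseteq E$ have $|Y|\le w$ and not be a star. Then $K_{w,w}-Y$ is connected. It contains a cycle, since it has $2w$ vertices and at least $w^2-w\ge2w$ edges. Suppose that $s_i=\gamma_{ij}s'_j$ for all $(i,j)\notin Y$.

* For the first choice of $\gamma$, connectedness forces all the $s_i$ and $s'_j$ to be equal.
* For the second choice, the alternating product of the $\gamma_{ij}$ around the cycle is not $1$. So the values on the cycle vanish, and connectedness forces $s=s'=0$.

In both cases $W_\gamma\cap\mathbb C^Y=0$. Taking $Y=\varnothing$ shows that $\dim W_\gamma$ is $2w-1$ and $2w$, respectively.

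In each case, let $V$ be a general subspace of $\mathbb C^E$ of dimension $w^2-w$ containing $W_\gamma$. Let $\mathcal A$ consist of the coordinate functions on $V$, so that $\rho(v)$ is the size of the support of $v$.

Let $Y$ be a $w$-set that is not a star. In $\mathbb C^E/W_\gamma$, the image of $\mathbb C^Y$ has dimension $w$, and $V/W_\gamma$ is a general subspace of codimension $w$. So $V\cap\mathbb C^Y=0$. If $Y$ is a star, then $V\cap\mathbb C^Y\ne0$. Thus in both cases the bases of the matroid are the complements of the $w$-sets that are not stars.

Every set with fewer than $w$ elements lies in a $w$-set that is not a star, so $\min_{v\neq0}\rho(v)=w$. A vector with $\rho(v)=w$ is supported on a star. By minimality of its support, it is a multiple of the corresponding spanning vector of $W_\gamma$. Hence these vectors span $W_\gamma$. ∎

For $w=3$ this is, up to Gale duality, the phenomenon found by Yuzvinsky [Y]: formality of an arrangement is not determined by its matroid.

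*Proof of Theorem 3.* **Case $a=1$ and $k\le b-2$.** Apply Lemma 11 with $w=b-k+1\ge3$. By (4), the coefficient of $(t_1\cdots t_b)^n$ in $H_k^{1|b}$ is $H_{1-w}^{1|0}$. The generators $v^{\rho(v)+1-w}$ of the corresponding ideal all have positive degree, and they are linear exactly when $\rho(v)=w$. So the coefficient of $q\,(t_1\cdots t_b)^n$ in $H_k^{1|b}$ is $n-2w+1$ for one arrangement and $n-2w$ for the other.

**Case $a\ge2$.** We use the arrangements of [AP2]. Choose $N\ge3$ with $d:=2N+k\ge2$. Take three distinct points $[v_1],[v_2],[v_3]\in\mathbb P^2$ and $N$ general lines through each of them. The dependent triples of lines are those within one of the three groups. So the matroid is the same whether or not the three points are collinear.

We have $\rho(v_i)=2N$, and $\rho(v)\ge3N-2>2N$ at all other points. Let $\lambda=(d,d-1)$ and $\mathcal E=(\operatorname{Sym}^{d-1}\mathcal N)(d)$. By Lemma 8, $P_{k,\lambda}$ is the kernel of the evaluation map
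$$\operatorname{ev}:H^0(\mathbb P^2,\mathcal E)\to\mathcal E|_{[v_1]}\oplus\mathcal E|_{[v_2]}\oplus\mathcal E|_{[v_3]} .$$

Suppose the $v_i$ are a basis of $V$. The bundle $\mathcal E=\operatorname{Sym}^{d-1}(\mathcal N(1))\otimes\mathcal O(1)$ is globally generated, so each component of $\operatorname{ev}$ is surjective. The map $\operatorname{ev}$ is equivariant for the torus that is diagonal in this basis. The weights of $\mathcal E|_{[v_i]}$ are nonnegative triples with sum $2d-1$ and $i$-th entry $d$. So no two of the three fibers share a weight, and $\operatorname{ev}$ is surjective.

Suppose instead that the three points lie on a line $\ell$. Since $\mathcal N|_\ell\cong\mathcal O\oplus\mathcal O(-1)$, the bundle $\mathcal E|_\ell$ has a direct summand $\mathcal O_\ell(1)$. Compose $\operatorname{ev}$ with the projection to the three fibers of this summand. The composite has a three-dimensional target and factors through the two-dimensional space $H^0(\mathcal O_\ell(1))$. So $\operatorname{ev}$ is not surjective.

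Thus $\dim P_{k,\lambda}$ differs between the two arrangements. Setting all variables except $q_1,q_2$ to zero in (7) gives $\sum_\nu\dim P_{k,\nu}\,s_\nu(q_1,q_2)$. The Schur polynomials $s_\nu(q_1,q_2)$ with at most two rows are linearly independent, so the two Hilbert series differ. ∎

*Proof of Corollary 4.* Theorem 3 gives the "only if" direction. For the converse, let $a=1$. Theorem 2 covers $k\ge b\ge1$. By (4), it also covers $b=0$ with $k\ge1$. Theorem 1 covers $(b,k)=(2,1)$. The remaining pairs $(b,k)$ are $(1,0)$, $(0,0)$ and $(0,-1)$. When $r=n$, they follow from Theorem 1 and (4). When $r<n$, some $v\neq0$ has $\rho(v)=0$, so these three algebras are zero. ∎
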